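# A short proof of Bejenaru's k-linear restriction theorem for conical hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bejenaru proved the $k$-linear restriction estimate for $(k-1)$-conical hypersurfaces in $\mathbb R^{n+1}$ in the range $p>\frac{2(n+k+1)}{k(n+k-1)}$. We give a short proof of the full global theorem by applying Tomas's $TT^*$ argument on a level set. It uses no wave packets, no polynomial partitioning, and no earlier restriction or Kakeya theorem. The case $k=2$ includes Wolff's bilinear cone theorem.

## 1. Introduction

Let $2\le k\le n$, and put
$$d=n+1,\qquad m=d-k\ge1,\qquad p_0=\frac{2(n+k+1)}{k(n+k-1)}=\frac{2(2k+m)}{k(2k+m-2)}.$$
For $1\le j\le k$, let $U_j\subset\mathbb R^n$ be bounded and open. Let $\Sigma_j$ be a smooth parametrization, over $U_j$, of a hypersurface $S_j\subset\mathbb R^d$ with unit normal $N_j$. Define
$$E_jf(x)=\int e^{ix\cdot\Sigma_j(\xi)}f(\xi)\,d\xi .$$
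As in [1, §3.1], the parametrizations extend to neighbourhoods of the $\overline{U_j}$, and the following hypotheses hold there.

1. Each $S_j$ is foliated by flat leaves of dimension $k-1$.
2. The shape operator $\mathsf S_j$ of $S_j$ vanishes on vectors tangent to the leaves.
3. There is $\nu>0$ such that, for every choice of one point on each surface and every $l$,
$$|\det(N_1,\dots,N_k,\mathsf S_lv_1,\dots,\mathsf S_lv_m)|\ge\nu .$$
Here $v_1,\dots,v_m$ is an orthonormal basis of the vectors tangent to $S_l$ and orthogonal to the leaf.

**Theorem** (Bejenaru [1, Theorem 1.2]). *Under these hypotheses, for $p_0<p\le\infty$,*
$$\Big\|\prod_{j=1}^kE_jf_j\Big\|_{L^p(\mathbb R^d)}\le C_p\prod_{j=1}^k\|f_j\|_{L^2(U_j)}.$$

The two remaining values of $k$ are classical. For $k=1$ the statement follows from the Tomas–Stein theorem. For $k=n+1$ the surfaces are flat, and it follows from Plancherel and Loomis–Whitney.

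### Previous work

Under transversality alone, Bennett, Carbery and Tao [6] obtained the exponent $2/(k-1)$, with an $\varepsilon$-loss. Wolff [16] proved the theorem above for $k=2$ and the light cone, and Tao [13] obtained the endpoint in that case. Bejenaru proved it for $k=3$ in [2] and for $4\le k\le n$ in [1].

The proof in [1] uses Tao's wave packets with nearly exact mass bounds, tables of waves, and an induction on scales with frequency margins. It also needs two new multilinear estimates, Theorems 6.1 and 7.1 there, each proved by a further induction on scales.

Polynomial partitioning has since handled more general surfaces when $k=n$ (Bejenaru [4]) and $k=n-1$ (Temur's preprint [14]). These proofs also use wave packets and localized multilinear restriction. Tacy's preprint [11] announces $k$-linear bounds with an $\varepsilon$-loss under mixed transversality and curvature conditions, by a different $TT^*$ method involving tensor powers and traces. See [5] for a recent account of the problem.

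### What is new

The contribution is the proof, which treats all $2\le k\le n$ at once. Here is an outline.

Suppose that $\|f_j\|_2=1$ and $|E_jf_j|\ge\lambda_j$ on a set $X\subset\mathbb Z^d$ of diameter at most $L$. Put $R_j=\lambda_j^2|X|$. Splitting the kernel of $E_1E_1^*$ at distance $R$, as Tomas [15] did, gives $R_1\lesssim R+R^{-m/2}|X|$.

For a conical surface, this kernel is concentrated within distance $O(1)$ of the cone of normals. So in the last term, $|X|$ can be replaced by the number $D$ of points of $X$ near a typical translate of that cone. The other $k-1$ waves cross the cone transversally, which forces $D\lesssim L^\varepsilon|X|/(R_2\cdots R_k)$. Optimizing in $R$ gives
$$R_1^{m/2}\,R_1R_2\cdots R_k\lesssim L^\varepsilon|X|. \tag{1}$$
This inequality yields the exponent $p_0$ directly. The only multiscale step is Lemma 1, an elementary inequality for nonnegative functions.

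Several ingredients have precedents. Applying $TT^*$ on a set of large values is the Halász–Montgomery method. The transversality of the normal cone is central to [16, 13, 1], and our bound for $D$ is a unit-scale relative of [1, Theorem 7.1]. Lemma 1 follows the idea of Guth's short proof of multilinear Kakeya [9], and Lemma 2 is close to the weighted estimates in [3]. Section 6 is a variant of $\varepsilon$-removal [12, 7]. None of these results is assumed.

### Standard tools

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Beyond basic analysis we use two facts.

**Loomis–Whitney** (a consequence of Hölder's inequality; see [8]). If $q=q_1\times\dots\times q_k$ is a product of cubes and $g_j\ge0$ does not depend on the $j$th block of variables, then
$$\operatorname{avg}_q\prod_j g_j^{1/(k-1)}\le\prod_j(\operatorname{avg}_q g_j)^{1/(k-1)}.$$

**Stationary phase** [10]. If $\Sigma$ parametrizes a hypersurface with at least $m$ nonzero principal curvatures everywhere, then
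$$\Big|\int e^{ix\cdot\Sigma(\xi)}a(\xi)\,d\xi\Big|\le C\langle x\rangle^{-m/2}. \tag{2}$$
The constant is uniform for smooth amplitudes $a$ supported in a fixed compact set and with uniformly bounded derivatives of each order.

## 2. Coordinates

By hypothesis 2, $dN_l$ has rank at most $m$. Hypothesis 3 therefore gives, for every $l$ and all points $\xi_1,\dots,\xi_k$,
$$\mathbb R^d=\operatorname{Ran}dN_l(\xi_l)\oplus\mathbb RN_1(\xi_1)\oplus\dots\oplus\mathbb RN_k(\xi_k). \tag{3}$$
This is all we use about the surfaces.

Write $\mathbb R^d=V_1\oplus\dots\oplus V_k$, where $V_1$ is spanned by the first $m+1$ coordinate vectors and $V_2,\dots,V_k$ are the remaining coordinate axes. Put $W_j=V_j^\perp$ and $d_j=\dim W_j$, so that $\sum_jd_j=(k-1)d$.

Fix base points $\xi_j^0\in\overline{U_j}$. A linear substitution $x=Bx'$ replaces $\Sigma_j$ by $B^T\Sigma_j$, which has normal $B^{-1}N_j$. The space $\mathbb RN_1+\operatorname{Ran}dN_1$ does not depend on how $N_1$ is normalized. By (3), we can therefore choose coordinates in which, at the base points,

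- $N_1$ points along the first axis, and $\mathbb RN_1+\operatorname{Ran}dN_1=V_1$;
- $N_j$ spans $V_j$ for $j\ge2$.

In these coordinates $\mathbb Z^d$ becomes another lattice $\Lambda$.

Translate each surface, and reparametrize it as a graph near its base point, absorbing the Jacobian into $f_j$. This preserves $|E_jf_j|$ and changes $\|f_j\|_2$ by a bounded factor. We now have
$$x\cdot\Sigma_j(\xi)=t\varphi_j(\xi)+x'\cdot\xi,\qquad\varphi_j(0)=0,\quad\nabla\varphi_j(0)=0,$$
where $t$ is the coordinate of $x$ along the base normal of $S_j$, and $x'$ denotes the other $n$ coordinates.

Let $K$ be a large integer. Constants $C$ and $A$ may depend on the surfaces and base points, but **not on $K$**. Constants implicit in $\lesssim$ may also depend on $K$, $\varepsilon$ and $p$.

In every dimension, $\chi$ denotes a fixed smooth function with $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. We put $w(u)=\langle u\rangle^{-2d}$. Cubes are parallel to the axes.

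## 3. Transversality

For continuous functions $F_1,\dots,F_k\ge0$ on $\mathbb R^d$, define
$$F_j^r(x)=\int_{W_j}F_j(x+ru)\,w(u)\,du,\qquad M_j=\sup_x\int_{W_j}F_j(x+u)\,du .$$
The superscript $r$ denotes a scale. Since $w(u-h)\le C\langle h\rangle^{2d}w(u)$,
$$F_j^r(x+h)\le C\langle h/r\rangle^{2d}F_j^r(x)\qquad(h\in W_j). \tag{4}$$
We consider functions whose averages are roughly constant over much longer distances along $V_j$. Precisely, for some $A\ge1$,
$$F_j^r(x+v)\le A\,F_j^r(x)\qquad(x\in\mathbb R^d,\ r\ge K,\ v\in V_j,\ |v|_\infty\le Kr). \tag{5}$$

**Lemma 1.** *Suppose (5) holds for every $j$, and $X\subset\Lambda$ lies in a cube $Q$ of side $K^J$, where $J\ge1$ is an integer. Then*
$$\sum_{x\in X}\prod_jF_j^K(x)^{1/(k-1)}\le(CA^2)^J\prod_jM_j^{1/(k-1)}.$$

*Proof.* Put $\Pi_r=\prod_j(F_j^r)^{1/(k-1)}$. Let $r\ge K$, let $q$ be a cube of side $Kr$, and fix $x_0\in q$. For $x\in q$, let $g_j(x)$ be the value of $F_j^r$ at the orthogonal projection of $x$ onto $x_0+W_j$. Then $g_j$ is constant along $V_j$, and $F_j^r\le Ag_j$ on $q$ by (5). Moreover,
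$$\operatorname{avg}_qg_j\le\int_{h\in W_j,\,|h|_\infty\le1}F_j^r(x_0+Krh)\,dh=\int_{W_j}F_j(x_0+Kru)\,\tilde w(u)\,du,$$
where
$$\tilde w(u)=\int_{h\in W_j,\,|h|_\infty\le1}K^{d_j}w(K(u-h))\,dh .$$
We have $\tilde w\le C$ everywhere, and $\tilde w(u)\le CK^{d_j-2d}|u|^{-2d}$ for $|u|\ge2\sqrt d$. Hence $\tilde w\le Cw$, and so $\operatorname{avg}_qg_j\le CF_j^{Kr}(x_0)$.

Loomis–Whitney now gives $\operatorname{avg}_q\Pi_r\le CA^2\,\Pi_{Kr}(x_0)$. Integrating over $x_0\in q$ and tiling $Q$ by such cubes, we get
$$\int_Q\Pi_r\le CA^2\int_Q\Pi_{Kr}\qquad(r=K,K^2,\dots,K^{J-1}).$$

At the top scale, the bound $F_j^r\le r^{-d_j}M_j$ gives $\int_Q\Pi_{K^J}\le\prod_jM_j^{1/(k-1)}$. At the bottom scale, (4) and (5) show that $\Pi_K$ varies by a factor at most $CA^2$ on each unit cube, so $\sum_X\Pi_K\le CA^2\int_Q\Pi_K$. Chaining these inequalities proves the lemma. ∎

**Lemma 2.** *Let $j\ge2$, let $f_j$ be supported in $|\xi|\le1/K$, and put $F_j=|E_jf_j|^2$. Then (5) holds with $A$ independent of $K$ and $f_j$. Also $F_j\le CF_j^K$ and $M_j=(2\pi)^n\|f_j\|_2^2$.*

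*Proof.* The formula for $M_j$ is Plancherel's theorem.

Replacing $\varphi_j$ by $\varphi(\xi)=\chi(K\xi)\varphi_j(\xi)$ does not change $E_jf_j$. Since $\varphi_j$ and its gradient vanish at $0$, we have $|\partial^\alpha\varphi|\le C_\alpha K^{|\alpha|-2}$. For $r\ge K$, $|s|\le Kr$ and $|\alpha|\ge1$, it follows that
$$|\partial_\xi^\alpha[s\varphi(\xi/r)]|\le C_\alpha(K/r)^{|\alpha|-1}\le C_\alpha .$$
By the Leibniz rule, multiplication by $e^{\pm is\varphi(\xi/r)}$ is uniformly bounded on the Sobolev space $H^d(\mathbb R^n)$. By duality it is uniformly bounded on $H^{-d}$.

For $u\in W_j\cong\mathbb R^n$, write
$$E_jf_j(x+ru)=\int e^{iu\cdot\xi}g_x(\xi)\,d\xi,\qquad g_x(\xi)=r^{-n}e^{ix\cdot\Sigma_j(\xi/r)}f_j(\xi/r).$$
Up to a fixed normalizing constant, $F_j^r(x)=\|g_x\|_{H^{-d}}^2$. Moving $x$ by $s$ along $V_j$ multiplies $g_x$ by $e^{is\varphi(\xi/r)}$. This proves (5).

Finally, when $r=K$ the function $g_x$ is supported in the unit ball. Thus $|E_jf_j(x)|=|\int g_x\chi|\le C\|g_x\|_{H^{-d}}$, which gives $F_j\le CF_j^K$. ∎

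## 4. The kernel is concentrated near a cone

Write $x=(t,y,z)\in\mathbb R\times\mathbb R^m\times\mathbb R^{k-1}$, so that $(t,y)\in V_1$ and $z\in W_1$. Write $\xi=(\eta,\zeta)\in\mathbb R^m\times\mathbb R^{k-1}$ and $\varphi=\varphi_1$. Define
$$\kappa(x)=\int e^{i\Phi}\chi(K\xi)\,d\xi,\qquad\Phi=x\cdot\Sigma_1(\xi)=t\varphi(\xi)+y\cdot\eta+z\cdot\zeta .$$

**Lemma 3.** *For large $K$ there is a map $\gamma:V_1\to W_1$, with $\gamma(0)=0$ and Lipschitz constant at most $C/K$, such that*
$$|\kappa(x)|\lesssim\langle x\rangle^{-m/2}\,\Gamma(x),\qquad\text{where }\ \Gamma(x)=w\big(z-\gamma(t,y)\big).$$

*Proof.* A normal to $S_1$ is $(1,-\nabla\varphi)$. By (3) and our choice of coordinates, $\nabla^2\varphi$ has constant rank $m$, and its range at $0$ is $\mathbb R^m\times\{0\}$. Since it is symmetric, $\nabla_\eta^2\varphi(0)$ is invertible.

Thus $(\theta,\zeta)=(\nabla_\eta\varphi,\zeta)$ are coordinates near $0$. In these coordinates $\nabla\varphi$ has the form $(\theta,G(\theta,\zeta))$. This map has rank $m$, which forces $\partial_\zeta G=0$. Hence, near $0$,
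$$\nabla_\zeta\varphi=G(\nabla_\eta\varphi). \tag{6}$$
We have $G(0)=0$, and the description of the range at $0$ gives $DG(0)=0$.

On $|\xi|\le2/K$ we have $|\nabla_\eta\varphi|\le C_1/K$. Replace $G(\theta)$ by $\chi(K\theta/C_1)G(\theta)$. Then (6) still holds on $|\xi|\le2/K$. The new $G$ is smooth on $\mathbb R^m$, is supported in the unit ball, and satisfies $|G|+|DG|\le C/K$.

Set
$$\gamma(t,y)=-t\,G(-y/t)\quad(t\ne0),\qquad\gamma(0,y)=0.$$
This map is continuous. For $t\ne0$ put $b=-y/t$. Then $\partial_y\gamma=DG(b)$ and $\partial_t\gamma=DG(b)b-G(b)$, so $\gamma$ has Lipschitz constant at most $C/K$.

By continuity, it suffices to bound $\kappa$ when $t\ne0$. Write
$$G(\nabla_\eta\varphi)-G(b)=H_b\,(\nabla_\eta\varphi-b),\qquad H_b(\xi)=\int_0^1DG\big(b+s(\nabla_\eta\varphi(\xi)-b)\big)\,ds .$$
For fixed $K$, the matrix $H_b$ and each of its $\xi$-derivatives are bounded uniformly in $b\in\mathbb R^m$. Since $\nabla_\eta\Phi=t(\nabla_\eta\varphi-b)$, identity (6) gives
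$$z-\gamma(t,y)=z+tG(b)=\nabla_\zeta\Phi-H_b\nabla_\eta\Phi .$$
The left side does not depend on $\xi$. For any smooth $a$ supported in $|\xi|\le2/K$, integration by parts therefore yields
$$(z-\gamma(t,y))\int e^{i\Phi}a\,d\xi=i\int e^{i\Phi}\big(\nabla_\zeta a-\operatorname{div}_\eta(aH_b)\big)\,d\xi,$$
with the divergence taken row by row.

Now $\langle z-\gamma\rangle^{2d}$ is a polynomial in $z-\gamma$. Repeated use of the last identity gives
$$\langle z-\gamma(t,y)\rangle^{2d}\kappa(x)=\int e^{i\Phi}a_b\,d\xi,$$
where $a_b$ is supported in $|\xi|\le2/K$ and each of its derivatives is bounded uniformly in $b$. Apply (2). ∎

## 5. Level sets of bounded diameter

The next proposition is stated in the original coordinates.

**Proposition 4.** *Given $\varepsilon>0$ and base points $\xi_j^0$, there are neighbourhoods $\Omega_j$ of $\xi_j^0$ with the following property. Suppose that $f_j$ is supported in $\Omega_j$, that $L\ge1$, that $X\subset\mathbb Z^d$ has diameter at most $L$, and that $|E_jf_j|\ge\lambda_j>0$ on $X$ for each $j$. Then*
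$$(\lambda_1\cdots\lambda_k)^{p_0}|X|\lesssim L^\varepsilon\prod_j\|f_j\|_2^{p_0}.$$

*Proof.* We may assume that $X\neq\emptyset$ and $\|f_j\|_2=1$. Put $R_j=\lambda_j^2|X|$. We first prove (1). Pass to the coordinates of Section 2, which changes norms and diameters by bounded factors. Suppose each $f_j$ is supported in $|\xi|\le1/K$, where $K$ is chosen in Step 1.

**Step 1: most cones contain few points of $X$.** Let
$$F_1(x)=\sum_{x'\in X}\Gamma(x-x'),\qquad F_j=|E_jf_j|^2\quad(j\ge2).$$
Clearly $M_1\le C|X|$. Also $F_1\lesssim F_1^K$, because $\Gamma(x)\le C\,\Gamma(x+u)$ for $u\in W_1$ with $|u|\le1$.

To check (5) for $F_1$, let $x=(t,y,z)$ and let $v\in V_1$ with $|v|_\infty\le Kr$. For all $u\in W_1$,
$$\Gamma(x+v+u)=\Gamma(x+h+u),\qquad h=\gamma(t,y)-\gamma((t,y)+v)\in W_1 .$$
Lemma 3 gives $|h|\le Cr$. By (4), $\Gamma$ satisfies (5) with $A$ independent of $K$. The same then holds for $F_1$, which is a sum of translates of $\Gamma$.

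Fix $K$ so large that the constant in Lemma 1 satisfies $(CA^2)^{k-1}\le K^\varepsilon$. The set $X$ lies in a cube of side $K^J\lesssim L$ with $J\ge1$. Lemmas 1 and 2 give
$$\sum_{x\in X}\big(F_1(x)\,\lambda_2^2\cdots\lambda_k^2\big)^{1/(k-1)}\lesssim\big(L^\varepsilon|X|\big)^{1/(k-1)}.$$
By Chebyshev's inequality there is $Y\subset X$, with $|Y|\ge|X|/2$, such that
$$D:=\max_YF_1\lesssim\frac{L^\varepsilon|X|}{R_2\cdots R_k}. \tag{7}$$
Note that $D\ge\Gamma(0)=1$.

**Step 2: $TT^*$ on $Y$.** Choose $c_x$ of modulus one with $c_xE_1f_1(x)=|E_1f_1(x)|$, and put $P(\omega)=\sum_{x\in Y}c_xe^{ix\cdot\omega}$. By Cauchy–Schwarz,
$$\lambda_1^2|Y|^2\le\Big|\int f_1(\xi)P(\Sigma_1(\xi))\,d\xi\Big|^2\lesssim\int|P(\Sigma_1(\xi))|^2\chi(K\xi)\,d\xi=\sum_{x,x'\in Y}c_x\overline{c_{x'}}\,\kappa(x-x').$$
For $R\ge1$, split $\kappa(x)=\chi(t/R)\kappa(x)+(1-\chi(t/R))\kappa(x)$.

The first part equals $\int e^{ix\cdot\omega}\beta(\omega)\,d\omega$, where, for $\omega=(\tau,\xi)$,
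$$\beta(\omega)=\frac R{2\pi}\,\widehat\chi\big(R(\tau-\varphi_1(\xi))\big)\,\chi(K\xi),\qquad|\beta(\omega)|\lesssim R\,w(\omega).$$
Its contribution to the sum is $\int\beta|P|^2$. This is $O(R|Y|)$, by Parseval's identity on each period cell of the lattice dual to $\Lambda$.

By Lemma 3, the second part is $O(R^{-m/2}\Gamma(x))$. Its contribution is at most a constant times
$$R^{-m/2}\sum_{x\in Y}F_1(x)\le R^{-m/2}D|Y|.$$

Dividing by $|Y|$, we obtain
$$R_1\lesssim R+R^{-m/2}D .$$
The choice $R=D^{2/(m+2)}\ge1$ gives $R_1^{1+m/2}\lesssim D$. Together with (7), this proves (1).

**Step 3: symmetrization.** Condition (3) holds for every $l$, so the same argument applies with any $S_l$ in the role of $S_1$. Let $\Omega_j$ be the intersection of the $k$ resulting neighbourhoods of $\xi_j^0$. For $f_j$ supported in $\Omega_j$, we get
$$R_l^{m/2}R_1\cdots R_k\lesssim L^\varepsilon|X|\qquad(1\le l\le k).$$
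Take the geometric mean over $l$. With $\lambda=\lambda_1\cdots\lambda_k$ we have $R_1\cdots R_k=\lambda^2|X|^k$, so
$$\lambda^{(2k+m)/k}\,|X|^{(2k+m-2)/2}\lesssim L^\varepsilon .$$
Raising this to the power $2/(2k+m-2)\le1$ gives $\lambda^{p_0}|X|\lesssim L^\varepsilon$. ∎

## 6. Proof of the theorem

The case $p=\infty$ follows from Cauchy–Schwarz. Let $p_0<p<\infty$, and choose $0<\varepsilon<1/3$ so that
$$p_1:=\frac{p_0+4\varepsilon}{1-3\varepsilon}<p .$$

For each tuple of base points, take neighbourhoods $\Omega_j$ as in Proposition 4, of measure at most $1$. Choose $a_j\in C_c^\infty(\Omega_j)$ with $0\le a_j\le1$ and $a_j=1$ on an open neighbourhood $\Omega_j'$ of the base point.

Finitely many products $\prod_j\Omega_j'$ cover $\prod_j\overline{U_j}$. By the Lebesgue number lemma, we can partition each $U_j$ into finitely many pieces so that every product of pieces lies in one of them. By multilinearity and the quasi-triangle inequality, we may thus assume that $f_j$ is supported in $\Omega_j'$. Normalize $\|f_j\|_2=1$, so that $|E_jf_j|\le1$.

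Let $0<\lambda_j\le1$ and $\lambda=\lambda_1\cdots\lambda_k$. We claim that
$$\#\{x\in\mathbb Z^d:\ |E_jf_j(x)|\ge\lambda_j\text{ for all }j\}\lesssim\lambda^{-p_1}. \tag{8}$$

Let $X$ be any finite nonempty subset of this set. Put $\rho=C_2|X|^2\lambda^{-4}$, where $C_2$ is a large constant depending on the $a_j$. Join two points of $X$ when their distance is at most $\rho$. The connected components $X_\alpha$ have diameter at most $L=\rho|X|$, and distinct components are more than $\rho$ apart. We will divide the $L^2$ mass of each $f_j$ among these components.

Fix $j$, and define $T:L^2\to\ell^2(X)$ by $Th=E_j(a_jh)|_X$. The matrix $TT^*$ has entries $E_j(a_j^2)(x-x')$. By (2) and $m\ge1$, these are $O(\rho^{-1/2})$ when $x$ and $x'$ lie in different components.

For $g\in\ell^2(X)$, put $g_\alpha=g1_{X_\alpha}$. The cross terms in $\|\sum_\alpha T^*g_\alpha\|^2$ total $O(\rho^{-1/2}|X|\,\|g\|^2)$. If $C_2$ is large enough, it follows that
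$$|\langle g,Tf_j\rangle|^2\le\|T^*g\|^2\le\sum_\alpha\|T^*g_\alpha\|^2+\big\|\tfrac\lambda2g\big\|^2 .$$
Hence
$$\big((T^*g_\alpha)_\alpha,\ \tfrac\lambda2g\big)\longmapsto\langle g,Tf_j\rangle$$
is a linear functional of norm at most $1$ on a finite-dimensional subspace of $\big(\bigoplus_\alpha L^2\big)\oplus\ell^2(X)$. By the Riesz representation theorem, there are $h_\alpha\in L^2$ and $\sigma\in\ell^2(X)$ such that
$$\sum_\alpha\|h_\alpha\|^2+\|\sigma\|^2\le1,\qquad Tf_j=Th_\alpha+\tfrac\lambda2\sigma\quad\text{on }X_\alpha .$$
Put $f_{j,\alpha}=a_jh_\alpha$, which is supported in $\Omega_j$. Since $Tf_j=E_jf_j|_X$, $|\sigma|\le1$ and $\lambda\le\lambda_j$,
$$|E_jf_{j,\alpha}|\ge\lambda_j/2\ \text{ on }X_\alpha,\qquad\sum_\alpha\|f_{j,\alpha}\|_2^2\le1 .$$

Apply Proposition 4 to each $X_\alpha$ and sum. Using $p_0\ge2/k$ and Hölder's inequality,
$$\lambda^{p_0}|X|\lesssim L^\varepsilon\sum_\alpha\prod_j\|f_{j,\alpha}\|_2^{2/k}\le L^\varepsilon\lesssim|X|^{3\varepsilon}\lambda^{-4\varepsilon}.$$
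Thus $|X|\lesssim\lambda^{-p_1}$, which proves (8).

Finally, sort the lattice points by the dyadic sizes $2^{-s_j}\le|E_jf_j|<2^{1-s_j}$, with integers $s_j\ge0$. By (8),
$$\sum_{x\in\mathbb Z^d}\prod_j|E_jf_j(x)|^p\lesssim\sum_{s_1,\dots,s_k\ge0}2^{-(p-p_1)(s_1+\dots+s_k)}\lesssim1 .$$
Replacing each $f_j$ by $e^{ix_0\cdot\Sigma_j}f_j$ gives the same bound for the sum over $x_0+\mathbb Z^d$. Integrating over $x_0\in[0,1]^d$ proves the theorem. ∎
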